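\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HHH}{\overline{\mathrm{HHH}}}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Proj}{\mathrm{Proj}}
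\newcommand{\id}{\mathrm{id}}

\title[Full twists and the growth of Khovanov-Rozansky homology]{Full twists, punctual Hilbert schemes and the growth of Khovanov-Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a universal limit law for triply graded Khovanov-Rozansky homology. Insert $k$ full twists into $m\geq 3$ parallel strands of an arbitrary braid whose closure is a knot. As $k\to\infty$, the Betti numbers of the resulting knot are asymptotic to a fixed multiple of the coefficients of the higher $q,t$-Catalan polynomial $C_m^{(k)}(q,t)$. For $m\geq 5$ the error is bounded uniformly in each individual degree. The multiples are the ranks of certain sheaves on the punctual Hilbert scheme of $m$ points, and they never all vanish, so the total rank grows exactly like $k^{m-1}$. If all strands are twisted, the multiples do not depend on the braid, and all but a fraction $O(1/k)$ of the homology lies in even homological degree.
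\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The link between Khovanov-Rozansky homology and Hilbert schemes was first seen on torus knots. Gorsky \cite{Go} conjectured that the homology of the $(n,n+1)$ torus knot is described by the $q,t$-Catalan numbers of Garsia and Haiman \cite{GaH}. Hogancamp \cite{Ho2} proved this, together with its extension to the $(n,kn+1)$ torus knots and the higher $q,t$-Catalan numbers. Gorsky, Negu\c{t} and Rasmussen \cite{GNR} proposed that every braid has a geometric description of this kind, in which the full twist becomes an ample line bundle. Related constructions are due to Oblomkov and Rozansky \cite{OR}, Gorsky and Hogancamp \cite{GH}, and Ho and Li \cite{HL}.

Explicit answers have mostly been obtained for knots whose homology is concentrated in even homological degree, such as positive torus knots \cite{HM}. This property is special. It fails for the figure eight knot, and Su \cite{Su} has shown that it fails even for some algebraic knots. Nevertheless, we show that the $q,t$-Catalan numbers describe the bulk of the homology of \emph{every} knot once some parallel strands of it have been twisted many times.

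\subsection{}
Fix $3\leq m\leq n$ and a braid $\beta$ on $n$ strands whose closure is a knot. Let
$$
\FT_m=(\sigma_1\cdots\sigma_{m-1})^m
$$
be the full twist on the first $m$ strands, and put $N=\binom m2$. We write $\HHH$ for reduced triply graded homology over $\CC$, normalized as in Subsection \ref{sub:soergel}. The variables $q,s,a$ record the internal, homological and Hochschild gradings, and $t=s^2/q$. The Poincar\'e polynomial of $\HHH(\beta\cdot\FT_m^k)$ can be written uniquely as
\begin{equation}\label{eq:betti}
t^{-kN}\sum_{l\geq 0}\ \sum_{\epsilon\in\{0,1\}}\ \sum_{i,j\in\ZZ} b_k^{l,\epsilon}(i,j)\, a^l s^\epsilon q^it^j .
\end{equation}
Thus $\epsilon$ is the parity of the homological degree. We compare these Betti numbers with the coefficients of the \textbf{higher $q,t$-Catalan polynomial}
$$
C_m^{(k)}(q,t)=\sum_{i,j}c_k(i,j)\,q^it^j,
$$
whose definition is recalled in Subsection \ref{sub:def}. Its value at $q=t=1$ is the Fuss-Catalan number
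\begin{equation}\label{eq:fuss}
\frac1{km+1}\binom{km+m}{m}=\frac{m^{m-2}}{(m-1)!}\,k^{m-1}+O(k^{m-2}).
\end{equation}
The polynomial has $O(k^2)$ terms, so its average coefficient has order at least $k^{m-3}$.

\begin{theorem}\label{thm:main}
There are integers $\mu^{l,\epsilon}\geq 0$, depending on $\beta$ and $m$ and not all zero, such that
\begin{equation}\label{eq:global}
\sum_{i,j}\left|b_k^{l,\epsilon}(i,j)-\mu^{l,\epsilon}c_k(i,j)\right|=O(k^{m-2}).
\end{equation}
If $m\geq 5$, then moreover
\begin{equation}\label{eq:local}
\max_{i,j}\left|b_k^{l,\epsilon}(i,j)-\mu^{l,\epsilon}c_k(i,j)\right|=O(k^{m-4}).
\end{equation}
\end{theorem}

Here and below, the implied constants depend on $\beta$ and $m$. No positivity is assumed of $\beta$. To leading order, the knot is remembered only through the finitely many integers $\mu^{l,\epsilon}$. When all strands are twisted, even these forget it.

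\begin{theorem}\label{thm:all}
If $m=n$, then for every $\beta$ as above
$$
\mu^{l,0}=\binom{n-1}{l},\qquad \mu^{l,1}=0 .
$$
In particular,
$$
\dim\HHH(\beta\cdot\FT_n^k)=\frac{2^{n-1}n^{n-2}}{(n-1)!}\,k^{n-1}+O(k^{n-2}),
$$
and the part in odd homological degree has dimension $O(k^{n-2})$.
\end{theorem}

For example, replacing a plane branch $(x(u),y(u))$ by $(x(u),x(u)^ky(u))$ multiplies its braid by $\FT_n^k$. The odd homology found in \cite{Su} is therefore a lower order phenomenon in every such family.

\subsection{}
Both theorems come from the geometry of the \textbf{punctual Hilbert scheme} $Z_m$, which parametrizes ideals of colength $m$ in $\CC[x,y]$ supported at the origin. It carries an action of $T=\CC^*\times\CC^*$ and an ample line bundle $\CO(1)$. We attach to $\beta$ a collection of $T$-equivariant coherent sheaves $\CF^{l,\epsilon}$ on $Z_m$ such that, for $k\gg0$,
\begin{equation}\label{eq:sheaf}
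b_k^{l,\epsilon}(i,j)=\dim H^0\big(Z_m,\CF^{l,\epsilon}\otimes\CO(k)\big)_{i,j}.
\end{equation}
The integer $\mu^{l,\epsilon}$ is the generic rank of $\CF^{l,\epsilon}$. The limit law is universal because $Z_m$ is irreducible.

The rescaled weights of $T$ on sections of $\CO(k)$ converge to the Duistermaat-Heckman measure of $Z_m$ \cite{BP}. Cavey \cite{Ca} has described this measure combinatorially. Theorem \ref{thm:main} makes it the limit shape of every twist family.

\begin{corollary}\label{cor:shape}
For $k\gg0$, the dimension of $\HHH(\beta\cdot\FT_m^k)$ is a polynomial in $k$ of degree exactly $m-1$. If $m\geq5$, the Duistermaat-Heckman measure of $Z_m$ has a Lipschitz density $\rho_m$, and
$$
\lim_{k\to\infty}\ \max_{i,j}\left|\frac{b_k^{l,\epsilon}(i,j)}{k^{m-3}}-\mu^{l,\epsilon}\rho_m\Big(\frac ik,\frac jk\Big)\right|=0 .
$$
\end{corollary}

\subsection{}
The idea of turning the homologies of all twists of a braid into a graded module, and of reading categorical diagonalization as a map to projective space, is due to \cite{GNR}. Modules of this kind are also used in \cite{GH,Su}, and we claim no novelty for that mechanism. Our main inputs are the diagonalization of the full twist by Elias and Hogancamp \cite{EH} and the computation of maps into its powers by Gorsky and Hogancamp \cite{GH}.

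The closest earlier asymptotic results concern stable homology \cite{Ho1}, which describes the homological degrees at one end of $\HHH(\beta\cdot\FT_n^k)$. The same stabilization underlies Section \ref{sec:all}. What is new here is control of all degrees at once, for arbitrary $\beta$ and $m$.

Our results fall short of the conjecture of \cite{GNR}. We do not construct its monoidal functor, and we determine only the ranks of the sheaves $\CF^{l,\epsilon}$. For $m<n$ we compute only the differences $\mu^{l,0}-\mu^{l,1}$.

\subsection{}
The geometric and topological parts of the argument are independent until Section \ref{sec:twist}.
\begin{itemize}
\item In Section \ref{sec:hilb}, we estimate the weight multiplicities of equivariant sheaves on $Z_m$.
\item In Section \ref{sec:soergel}, we fix conventions and state the results on Soergel bimodules that we use.
\item In Section \ref{sec:twist}, we construct the sheaves and prove Theorem \ref{thm:main} and Corollary \ref{cor:shape}.
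\item In Section \ref{sec:all}, we prove Theorem \ref{thm:all}.
\item In Section \ref{sec:examples}, we give examples.
\end{itemize}

\section{The punctual Hilbert scheme}\label{sec:hilb}

\subsection{Definition}\label{sub:def}
Let $S=\CC[x_1,\ldots,x_m,y_1,\ldots,y_m]$, with $S_m$ acting diagonally, and let $\fm$ be the ideal generated by all the variables. Let $A^k\subset S$ be the span of the products of $k$ alternating polynomials, with $A^0=S^{S_m}$. Let $J$ be the ideal generated by $A^1$. We consider the algebra
$$
\CA=\bigoplus_{k\geq0}J^k/\fm J^k .
$$
It is graded by $(k,i,j)\in\ZZ^3$, where $i$ and $j$ are the degrees in the $x$ and $y$ variables. We write $\CA_k$ for the $k$-th summand. Then $\CA_0=\CC$, and $\CA$ is generated by the finite-dimensional space $\CA_1$. By definition,
$$
c_k(i,j)=\dim\CA_{(k,i,j)} .
$$
Haiman \cite{Ha1,Ha2} proved that this agrees with the definition of $C_m^{(k)}$ in \cite{GaH}, which gives \eqref{eq:fuss}.

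Since $J^k=SA^k$, averaging over $S_m$ shows that $J^k/\fm J^k=A^k/\fm^{S_m}A^k$. By \cite{Ha1}, we have $\Hilb_m(\CC^2)=\Proj\bigoplus_kA^k$. Hence $\Proj\,\CA$ is the fiber of the Hilbert-Chow morphism over the origin. This fiber is reduced \cite{Ha1}, and it is irreducible of dimension $m-1$ \cite{Br}. Thus
$$
\Proj\,\CA=Z_m .
$$
It follows that the nilradical $\fp_0\subset\CA$ is a finite-dimensional prime ideal. We put $\CA'=\CA/\fp_0$.

\subsection{The torus action}

\begin{lemma}\label{lem:lattice}
If $m\geq3$, the degrees of the nonzero homogeneous elements of $\CA'$ generate $\ZZ^3$.
\end{lemma}

\begin{proof}
The variety $Z_m$ contains the ideals $(y-u_1x-\ldots-u_{m-1}x^{m-1},\,x^m)$. Up to inversion, $T$ scales $u_1$ and $u_2$ by the characters $q/t$ and $q^2/t$. Hence $T$ acts faithfully on $Z_m\subset\mathbb P((\CA'_1)^\vee)$. The differences of the weights of $\CA'_1$ therefore generate $\ZZ^2$. Since $\CA_1'\neq0$, the lemma follows.
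\end{proof}

\begin{lemma}\label{lem:fixed}
Let $V\subset Z_m$ be a closed, irreducible, $T$-stable subvariety which is fixed pointwise by a one-dimensional subtorus $T'\subset T$. Then $\dim V\leq m/2$.
\end{lemma}

\begin{proof}
Write $T'=\{(z^e,z^f)\}$ with $e,f$ coprime. Suppose first that $f=0$. An ideal fixed by $T'$ has the form $\bigoplus_r x^rI_r$ for ideals $I_r\subset\CC[y]$. If it is supported at the origin, each $I_r$ contains a power of $y$, so the ideal is monomial. Thus $V$ is a point. The case $e=0$ is the same.

Now let $ef\neq0$. Being projective, $V$ contains a $T$-fixed point, which is the monomial ideal of a partition $\lambda$ of $m$. By \cite{ES}, the weights of the tangent space to $\Hilb_m(\CC^2)$ at this point are, up to simultaneous inversion,
$$
q^{\mathsf a+1}t^{-\mathsf l}\quad\text{and}\quad q^{-\mathsf a}t^{\mathsf l+1},
$$
where $(\mathsf a,\mathsf l)$ runs over the arms and legs of the boxes of $\lambda$. The dimension of $V$ is at most the number of these weights which are trivial on $T'$.

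If $ef<0$, there are none. Otherwise we may take $e,f>0$, and a box contributes only if
$$
e(\mathsf a+1)=f\mathsf l\qquad\text{or}\qquad e\mathsf a=f(\mathsf l+1).
$$
These equations cannot both hold. Each of them implies that $e+f$ divides the hook length $\mathsf a+\mathsf l+1$. The number of hook lengths divisible by $e+f$ is the $(e+f)$-weight of $\lambda$ \cite[Section 2.7]{JK}, which is at most $m/(e+f)\leq m/2$.
\end{proof}

\subsection{Hilbert functions}
For a $\ZZ^3$-graded $\CA$-module $M$, write $h_M(k,i,j)=\dim M_{(k,i,j)}$.

\begin{definition}
A function $h:\ZZ^3\to\ZZ$ is \textbf{negligible} if, as $k\to+\infty$,
$$
\sum_{i,j}|h(k,i,j)|=O(k^{m-2}),
$$
and, in the case $m\geq5$, also $\max_{i,j}|h(k,i,j)|=O(k^{m-4})$.
\end{definition}

Translates and integer linear combinations of negligible functions are negligible.

\begin{lemma}\label{lem:small}
If $\fp\neq\fp_0$ is a $\ZZ^3$-homogeneous prime ideal of $\CA$, then $h_{\CA/\fp}$ is negligible.
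\end{lemma}

\begin{proof}
Put $D=\CA/\fp$. There is nothing to prove if $D=\CC$. Otherwise $V=\Proj\,D$ is a proper closed $T$-stable subvariety of $Z_m$, so $d=\dim V\leq m-2$. Thus $\dim D_k=O(k^d)$, which is the first estimate.

Let $m\geq5$, and let $r\in\{1,2,3\}$ be the rank of the subgroup of $\ZZ^3$ generated by the degrees occurring in $D_1$. Choose nonzero homogeneous $u_1,\ldots,u_r\in D_1$ with linearly independent degrees. For $\gamma=(k,i,j)$, consider the subspaces
$$
D_\gamma\cdot u_1^{e_1}\cdots u_r^{e_r},\qquad 0\leq e_1,\ldots,e_r<k .
$$
They lie in distinct degrees, and each is isomorphic to $D_\gamma$ because $D$ is a domain. All of them lie in $D_0\oplus\ldots\oplus D_{4k}$, whose dimension is $O(k^{d+1})$. Therefore
$$
\dim D_\gamma=O(k^{d+1-r}),
$$
uniformly in $i$ and $j$. It remains to check that $d+1-r\leq m-4$.
\begin{itemize}
\item If $r=3$, this follows from $d\leq m-2$.
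\item If $r=2$, a one-dimensional subtorus acts on $D_1$ by a single character, so it fixes $V$ pointwise. Lemma \ref{lem:fixed} gives $d\leq\lfloor m/2\rfloor\leq m-3$.
\item If $r=1$, then $T$ fixes $V$ pointwise, so $d=0$. \qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:hilbert}
Let $m\geq3$. Let $M$ be a finitely generated $\ZZ^3$-graded $\CA$-module, and let $\mu$ be the generic rank of the corresponding sheaf on $Z_m$. Then the function $h_M(k,i,j)-\mu\,c_k(i,j)$ is negligible.
\end{proposition}

\begin{proof}
The module $M$ has a finite filtration whose quotients are shifts of modules $\CA/\fp$, with $\fp$ a homogeneous prime. Exactly $\mu$ of the quotients have $\fp=\fp_0$. By Lemma \ref{lem:small}, the others contribute negligible functions. This proves the proposition when $\mu=0$.

Since $\fp_0$ is finite-dimensional, it remains to show that $h_{\CA'}(\gamma-\delta)-h_{\CA'}(\gamma)$ is a negligible function of $\gamma$ for every $\delta\in\ZZ^3$. The set of $\delta$ with this property is a subgroup. If $\delta$ is the degree of a nonzero homogeneous element $u\in\CA'$, then
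$$
h_{\CA'}(\gamma)-h_{\CA'}(\gamma-\delta)=h_{\CA'/u\CA'}(\gamma).
$$
The right hand side is negligible, because $\CA'/u\CA'$ has generic rank zero. By Lemma \ref{lem:lattice}, such $\delta$ generate $\ZZ^3$.
\end{proof}

\subsection{The limit density}
By \cite{BP}, the measures
$$
k^{1-m}\sum_{i,j}c_k(i,j)\,\delta_{(i/k,\,j/k)}
$$
converge weakly. Their limit is the Duistermaat-Heckman measure of $Z_m$.

\begin{lemma}\label{lem:density}
For $m\geq5$, this measure has a Lipschitz density $\rho_m$, and the functions
$$
f_k(u,v)=k^{3-m}c_k(\lfloor ku\rfloor,\lfloor kv\rfloor)
$$
converge uniformly to $\rho_m$.
\end{lemma}

\begin{proof}
The $f_k$ are supported in a common bounded set, since $\CA$ is generated by $\CA_1$. By Proposition \ref{prop:hilbert}, applied to shifts of $\CA$, changing $i$ or $j$ by one changes $c_k(i,j)$ by $O(k^{m-4})$. Hence
$$
|f_k(p)-f_k(p')|\leq C\left(|p-p'|+1/k\right)
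$$
for a constant $C$. By the Arzel\`a-Ascoli argument, every subsequence of the $f_k$ has a further subsequence which converges uniformly to a Lipschitz function. Any such limit is a continuous density for the weak limit, so all the limits coincide.
\end{proof}

\section{Soergel bimodules and the full twist}\label{sec:soergel}

\subsection{Rouquier complexes and their homology}\label{sub:soergel}
Let $R=\CC[x_1,\ldots,x_n]$, with each $x_i$ of degree $q$, and let $B_i=R\otimes_{R^{s_i}}R$. The category $\SBim_n$ is generated by $\one=R$ and the $B_i$ under tensor products, sums, shifts and summands. We normalize the Rouquier complexes as
\begin{equation}\label{eq:rouquier}
\sigma_i=\big[B_i\longrightarrow R\big],\qquad \sigma_i^{-1}=\big[R\longrightarrow q^{-1}B_i\big],
\end{equation}
with $R$ in homological degree $0$ in both cases. They satisfy the braid relations up to homotopy, and we use the same letter for a braid and its complex.

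Put $\overline R=R/(x_1+\ldots+x_n)$. For $X\in K^b(\SBim_n)$, we define $\HHH(X)$ by applying Hochschild cohomology over $\overline R$ to each term of $X/(x_1+\ldots+x_n)X$ and taking the cohomology of the resulting complex. This functor takes exact triangles to long exact sequences.

For a braid $\gamma$, the space $\HHH(\gamma)$ is the reduced Khovanov-Rozansky homology of its closure, up to an overall shift \cite{Kh}. Multiplication by $x_i$ at the two ends of a strand gives homotopic maps. Hence, if the closure is a knot, all $x_i$ act by zero on $\HHH(\gamma)$, and this space is finite-dimensional \cite{Ra}.

\subsection{The Euler characteristic}
Let $\chi(\gamma)$ be the Poincar\'e series of $\HHH(\gamma)$ evaluated at $s=-1$. It is a trace on the Hecke algebra with quadratic relation
\begin{equation}\label{eq:hecke}
\sigma_i-q\sigma_i^{-1}=1-q .
\end{equation}
It equals $1$ on the one-strand braid, and for $\gamma$ on $n$ strands it satisfies
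\begin{equation}\label{eq:markov}
\chi(\gamma\sqcup\one)=\frac{1+aq^{-1}}{1-q}\,\chi(\gamma),\qquad
\chi(\gamma\sigma_n)=\chi(\gamma),\qquad
\chi(\gamma\sigma_n^{-1})=-aq^{-2}\chi(\gamma).
\end{equation}
The following fact about the lowest coefficient of the HOMFLY-PT polynomial goes back to Lickorish and Millett \cite{LM}. We include the proof in our normalization.

\begin{lemma}\label{lem:lowest}
If the closure of $\gamma$ has $c$ components, then $(1-q)^{c-1}\chi(\gamma)$ is a Laurent polynomial in $a$ and $q$. Its value at $q=1$ has the form
$$
(1+a)^{c-1}f_\gamma(a),\qquad f_\gamma\in\ZZ[a^{\pm1}],\quad f_\gamma(-1)=1 .
$$
If $\gamma$ is a pure braid, then $f_\gamma=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:markov}, the first two claims hold for trivial braids and are preserved by Markov moves. They therefore hold whenever the closure is an unlink.

We now induct on the number of crossings. Any closed braid becomes an unlink after some crossing changes. Let $\gamma_+,\gamma_-,\gamma_0$ differ at one crossing, which is positive, negative and smoothed, respectively. By \eqref{eq:hecke},
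$$
(1-q)^{c-1}\chi(\gamma_+)-q(1-q)^{c-1}\chi(\gamma_-)=(1-q)^c\chi(\gamma_0).
$$
The closure of $\gamma_0$ has $c\pm1$ components. By induction, the right hand side is a Laurent polynomial. Its value at $q=1$ is divisible by $(1+a)^c$ if there are $c+1$ components, and is zero if there are $c-1$. In either case, the first two claims for $\gamma_+$ and for $\gamma_-$ are equivalent.

A pure braid can be made trivial by changing crossings between different components. For these, $\gamma_0$ has $c-1$ components, so $f_\gamma$ does not change.
\end{proof}

\subsection{Maps into powers of the full twist}
In this subsection we work in $K^b(\SBim_m)$ and write $F=\FT_m$. Morphism spaces include all internal and homological shifts. The tensor product of morphisms makes
$$
\CR=\bigoplus_{k\geq0}\CR_k,\qquad \CR_k=\Hom(\one,F^{k}),
$$
into an algebra with $\CR_0=\CC[x_1,\ldots,x_m]$. We use the following three results.

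\begin{theorem}[Elias-Hogancamp \cite{EH}]\label{thm:EH}
There are homogeneous elements $\alpha_1,\ldots,\alpha_p\in\CR_1$, one for each partition of $m$, such that
$$
\Cone(\alpha_1)\otimes\cdots\otimes\Cone(\alpha_p)\simeq0 .
$$
\end{theorem}

\begin{theorem}[Gorsky-Hogancamp \cite{GH}; see also {\cite[Proposition 3.1]{Su}}]\label{thm:GH}
There is an isomorphism of $\CC[x_1,\ldots,x_m]$-algebras
$$
\CR\cong\bigoplus_{k\geq0}J^k/(y_1,\ldots,y_m)J^k .
$$
An element of $J^k$ of bidegree $(i,j)$ corresponds to a morphism of degree $q^it^{j-kN}$.
\end{theorem}

In particular, $\CR$ is commutative, Noetherian and concentrated in even homological degrees, and
\begin{equation}\label{eq:RA}
\CR/(x_1,\ldots,x_m)\CR=\CA .
\end{equation}

\begin{theorem}[\cite{Ho2,HM}]\label{thm:parity}
For $k\geq0$, the space $\HHH(\FT_m^k)$, computed on $m$ strands, is concentrated in even homological degrees.
\end{theorem}

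The cited papers treat unreduced homology, of which the reduced homology is a tensor factor.

\section{Sheaves for twist families}\label{sec:twist}

\subsection{The module of twists}
Adding $n-m$ strands on the right is a monoidal functor $K^b(\SBim_m)\to K^b(\SBim_n)$, which we omit from the notation. For $X\in K^b(\SBim_n)$, define
$$
M(X)=\bigoplus_{k\geq0}M(X)_k,\qquad M(X)_k=\HHH(X\otimes F^k).
$$
This is a right $\CR$-module, on which $f\in\CR_r$ acts through
$$
\id_{X\otimes F^k}\otimes f:\ X\otimes F^k\longrightarrow X\otimes F^{k+r}.
$$
The action is natural in $X$. Thus exact triangles give long exact sequences of $\CR$-modules. Moreover, $M(X\otimes F)$ is the submodule $M(X)_{\geq1}$ with $k$ shifted by one.

\subsection{Finite generation}

\begin{lemma}\label{lem:nakayama}
Let $\alpha\in\CR_1$ be homogeneous. If $\HHH(X)$ is finite-dimensional and $M(X\otimes\Cone(\alpha))$ is finitely generated over $\CR$, then $M(X)$ is finitely generated over $\CR$.
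\end{lemma}

\begin{proof}
Write $M=M(X)$. The triangle defining $\Cone(\alpha)$ gives an exact sequence of $\CR$-modules
$$
M\stackrel{\phi}{\longrightarrow}M_{\geq1}\longrightarrow M(X\otimes\Cone(\alpha)),
$$
where $\phi$ is induced on $M_k$ by $\id_X\otimes\alpha\otimes\id_{F^k}$. Since $\CR$ is Noetherian, the cokernel of $\phi$ is finitely generated.

Since $F$ is invertible, the map $\CR_1\to\Hom(F^k,F^{k+1})$ given by $f\mapsto\id_{F^k}\otimes f$ is bijective. Hence
$$
\alpha\otimes\id_{F^k}=\id_{F^k}\otimes\alpha^{(k)}\qquad\text{for some }\alpha^{(k)}\in\CR_1 .
$$
It follows that $\phi(M_k)\subset M_k\CR_1$. Therefore $M_{\geq1}/M\CR_{\geq1}$ is a quotient of the cokernel of $\phi$, and is finitely generated. So is $M_0$, and hence so is $M/M\CR_{\geq1}$. By induction on $k$, homogeneous lifts of its generators generate $M$.
\end{proof}

\begin{proposition}\label{prop:fg}
If the closure of $\beta$ is a knot, then $M(\beta)$ is a finitely generated $\CA$-module.
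\end{proposition}

\begin{proof}
The closure of every $\beta\cdot\FT_m^k$ is a knot. Hence the $x_i$ act by zero, and $M(\beta)$ is an $\CA$-module by \eqref{eq:RA}. Put
$$
X_r=\beta\otimes\Cone(\alpha_1)\otimes\cdots\otimes\Cone(\alpha_r),\qquad 0\leq r\leq p .
$$
Each $X_r$ is built by finitely many cones from shifts of the complexes $\beta\otimes F^k$. Thus $\HHH(X_r)$ is finite-dimensional. By Theorem \ref{thm:EH}, $M(X_p)=0$. Applying Lemma \ref{lem:nakayama} to $X_{p-1},\ldots,X_0$ in turn proves the claim.
\end{proof}

The action of $\CA$ preserves the Hochschild degree $l$ and the parity $\epsilon$ of the homological degree. Hence
$$
M(\beta)=\bigoplus_{l,\epsilon}M^{l,\epsilon}.
$$
We give degree $(k,i,j)$ to an element of $M^{l,\epsilon}_k$ of degree $a^ls^\epsilon q^it^{j-kN}$. By Theorem \ref{thm:GH}, this makes $M^{l,\epsilon}$ a $\ZZ^3$-graded $\CA$-module. By \eqref{eq:betti}, its Hilbert function is $b_k^{l,\epsilon}(i,j)$.

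\begin{definition}
Let $\CF^{l,\epsilon}$ be the equivariant coherent sheaf on $Z_m=\Proj\,\CA$ associated with $M^{l,\epsilon}$, and let $\mu^{l,\epsilon}$ be its generic rank.
\end{definition}

Formula \eqref{eq:sheaf} follows from Serre's theorem. Proposition \ref{prop:hilbert} gives the estimates \eqref{eq:global} and \eqref{eq:local}. It remains to show that the ranks do not all vanish.

\subsection{The alternating sum of the ranks}

\begin{proposition}\label{prop:euler}
There is a Laurent polynomial $g(a)$ with $g(-1)=1$ such that
\begin{equation}\label{eq:euler}
\sum_l\big(\mu^{l,0}-\mu^{l,1}\big)\,a^l=(1+a)^{m-1}g(a).
\end{equation}
If $m=n$, then $g=1$.
\end{proposition}

\begin{proof}
We compute the coefficient of $k^{m-1}$ in $\chi(\beta\cdot\FT_m^k)|_{q=1}$ in two ways. By \eqref{eq:global} and \eqref{eq:fuss}, it equals $m^{m-2}/(m-1)!$ times the left hand side of \eqref{eq:euler}.

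For the second computation, write $\FT_m=L_2\cdots L_m$, where $L_j=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1}$. Using \eqref{eq:hecke} and induction on $j$, we obtain
$$
L_j=q^{j-1}+(1-q)\sum_{i<j}q^{i-1}\tau_{ij},\qquad
\tau_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i\sigma_{i+1}\cdots\sigma_{j-1},
$$
in the Hecke algebra. The braid $\tau_{ij}$ lifts the transposition $(i\,j)$. Expanding the product gives
\begin{equation}\label{eq:expand}
\chi(\beta\cdot\FT_m^k)=\sum_{r\geq0}\ \sum_{\tau=(\tau_1,\ldots,\tau_r)}w_k(\tau)\,(1-q)^r\chi(\beta\tau_1\cdots\tau_r).
\end{equation}
Here each $\tau_e$ is one of the $\tau_{ij}$ with $j\leq m$. The coefficient $w_k(\tau)$ is a sum of powers of $q$, one for each way of choosing the sequence $\tau$ from the factors $L_j$. Recording from which of the $k$ copies of $\FT_m$ each $\tau_e$ is taken, we see that for $k\geq1$
$$
\binom kr\leq w_k(\tau)|_{q=1}\leq\binom{k+r-1}{r}.
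$$
Thus $w_k(\tau)|_{q=1}=k^r/r!+O(k^{r-1})$.

The closure of $\beta\tau_1\cdots\tau_r$ has at most $r+1$ components. By Lemma \ref{lem:lowest}, the corresponding term of \eqref{eq:expand} vanishes at $q=1$ unless it has exactly $r+1$.

Let $w$ be the permutation of $\beta$, which is an $n$-cycle. Its first return map to $\{1,\ldots,m\}$ is an $m$-cycle $w'$. For $u\in S_m$, every cycle of $wu$ meets $\{1,\ldots,m\}$, and the first return map of $wu$ is $w'u$. So $wu$ and $w'u$ have the same number of cycles. It follows that only terms with $r\leq m-1$ survive at $q=1$. Those with $r=m-1$ correspond to the factorizations of $(w')^{-1}$ into $m-1$ transpositions, and there are $m^{m-2}$ of these \cite{De}.

By Lemma \ref{lem:lowest}, the coefficient of $k^{m-1}$ is therefore
$$
\frac{(1+a)^{m-1}}{(m-1)!}\sum_\tau f_{\beta\tau_1\cdots\tau_{m-1}}(a),
$$
where the sum runs over these factorizations. This proves \eqref{eq:euler}, with $g$ the average of the $m^{m-2}$ polynomials $f_{\beta\tau_1\cdots\tau_{m-1}}$. Each of them equals $1$ at $a=-1$. If $m=n$, the braids $\beta\tau_1\cdots\tau_{m-1}$ are pure, so each of them equals $1$ identically.
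\end{proof}

\subsection{Proving Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two estimates follow from Propositions \ref{prop:fg} and \ref{prop:hilbert}. The right hand side of \eqref{eq:euler} is nonzero, so some $\mu^{l,\epsilon}$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
For $k\gg0$, the total dimension is the Hilbert polynomial of $\bigoplus_{l,\epsilon}\CF^{l,\epsilon}$. This sheaf has positive generic rank, so the degree is $\dim Z_m=m-1$. The second claim follows from \eqref{eq:local} and Lemma \ref{lem:density}.
\end{proof}

\section{Twisting all the strands}\label{sec:all}

\subsection{The top eigenmap}
From now on $m=n$. By \eqref{eq:rouquier}, the complex of a positive braid lies in homological degrees $\leq0$, and its term in degree $0$ is $R$. The inclusion of this term is a chain map
$$
\psi:\one\longrightarrow F,\qquad\psi\in\CR_1 .
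$$

\begin{lemma}\label{lem:psi}
The image of $\psi$ in $\CA$ does not lie in $\fp_0$.
\end{lemma}

\begin{proof}
The part of $\CR_k$ in homological degree $0$ is the quotient of $R$ by the images of the maps $\Hom(R,B_i)\to\Hom(R,R)$. It is generated by $\psi^k$. These images lie in positive internal degree, so $\psi^k\notin(x_1,\ldots,x_n)\CR_k$. Thus $\psi$ is not nilpotent in $\CA$.
\end{proof}

Call a bounded complex \textbf{degenerate} if each of its terms is a sum of shifts of nonempty products $B_{i_1}\otimes\cdots\otimes B_{i_r}$. The tensor product of a degenerate complex with Rouquier complexes, on either side, is degenerate.

\begin{lemma}\label{lem:degenerate}
If $X$ is degenerate, then $M(X)[\psi^{-1}]=0$.
\end{lemma}

\begin{proof}
For each $i$, the braid $\gamma_i=\sigma_i^{-1}\FT_n$ is positive. It commutes with $\sigma_i$ because $\FT_n$ is central. Hence $F^r\simeq\sigma_i^r\otimes\gamma_i^r$. The multiplication map $B_i\otimes B_i\to B_i$ is a split surjection with kernel $qB_i$, so $B_i\otimes\sigma_i$ is homotopy equivalent to $qB_i$ placed in degree $-1$. It follows that $B_i\otimes F^r$ is homotopy equivalent to a complex in degrees $\leq-r$.

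Now let $Y$ be a degenerate complex in degrees $[-c,c]$. Filtering $Y$ by its terms, we see that $Y\otimes F^r$ is homotopy equivalent to a complex in degrees $\leq c-r$. For $r>2c$, the degree zero chain map
$$
\id_Y\otimes\psi^r:Y\longrightarrow Y\otimes F^r
$$
is therefore null-homotopic. Taking $Y=X\otimes F^k$ shows that every element of $M(X)$ is killed by a power of $\psi$.
\end{proof}

\subsection{Proving Theorem \ref{thm:all}}

\begin{proof}[Proof of Theorem \ref{thm:all}]
There are degree zero chain maps $\one\to\sigma_i$ and $\sigma_i^{-1}\to\one$ whose cones are homotopy equivalent to shifts of $B_i$. Apply them to the letters of a word for $\beta$, one at a time. This connects $\beta$ to $\one$ by a zigzag of maps whose cones are homotopy equivalent to degenerate complexes. Localization is exact, so Lemma \ref{lem:degenerate} gives an isomorphism of graded modules
$$
M(\beta)[\psi^{-1}]\cong M(\one)[\psi^{-1}].
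$$
By Theorem \ref{thm:parity}, the right hand side is concentrated in even homological degrees. Hence $M^{l,1}[\psi^{-1}]=0$. Since $\psi\notin\fp_0$ by Lemma \ref{lem:psi}, we conclude that $\mu^{l,1}=0$.

Proposition \ref{prop:euler} now reads $\sum_l\mu^{l,0}a^l=(1+a)^{n-1}$. The statements about dimensions follow from \eqref{eq:global} and \eqref{eq:fuss}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Three strands}
For $n=m=3$, Theorem \ref{thm:all} gives
$$
\dim\HHH(\beta\cdot\FT_3^k)=6k^2+O(k)
$$
for every $3$-braid $\beta$ whose closure is a knot. For $\beta=\sigma_1\sigma_2$ we get the torus knots $T(3,3k+1)$, whose reduced homology has dimension $6k^2+4k+1$. The same leading term governs the twists of the figure eight braid $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$, which is considered in \cite[Section 6]{GNR}.

\subsection{Connected sums}
The ranks do depend on the braid when $m<n$. Let $\beta'$ be a braid on the strands $m,\ldots,n$ whose closure is a knot $K$, and let $\beta=\sigma_1\cdots\sigma_{m-1}\beta'$. The closure of $\beta\cdot\FT_m^k$ is $T(m,km+1)\,\#\,K$. Reduced homology is multiplicative under connected sum \cite{Ra}, so
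$$
\sum_{l,\epsilon}\mu^{l,\epsilon}=2^{m-1}\dim\HHH(\beta').
$$
If $K$ is the figure eight knot, both parities occur with positive rank. Thus the hypothesis $m=n$ in Theorem \ref{thm:all} cannot be dropped.

\subsection{Two strands}
The case $m=2$ is excluded from Theorem \ref{thm:main} because Lemma \ref{lem:lattice} fails: the diagonal subtorus acts trivially on $Z_2=\mathbb P^1$. Proposition \ref{prop:fg} still holds. Since $C_2^{(k)}(q,t)=q^k+q^{k-1}t+\ldots+t^k$, the homology lies along finitely many lines $i+j=k+\mathrm{const}$, and each line has its own multiplicities.

\begin{thebibliography}{GNR}

\bibitem[Br]{Br} J. Brian\c{c}on, Description de $\Hilb^n\CC\{x,y\}$, Invent. Math. 41 (1977).

\bibitem[BP]{BP} M. Brion, C. Procesi, Action d'un tore dans une vari\'et\'e projective, Progr. Math. 92, Birkh\"auser, 1990.

\bibitem[Ca]{Ca} I. Cavey, $q,t$-Catalan measures, preprint, 2022.

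\bibitem[De]{De} J. D\'enes, The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs, Publ. Math. Inst. Hungar. Acad. Sci. 4 (1959).

\bibitem[EH]{EH} B. Elias, M. Hogancamp, Categorical diagonalization of full twists, arXiv:1801.00191.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str{\o}mme, On the homology of the Hilbert scheme of points in the plane, Invent. Math. 87 (1987).

\bibitem[GaH]{GaH} A. Garsia, M. Haiman, A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion, J. Algebraic Combin. 5 (1996).

\bibitem[Go]{Go} E. Gorsky, $q,t$-Catalan numbers and knot homology, Contemp. Math. 566 (2012).

\bibitem[GH]{GH} E. Gorsky, M. Hogancamp, Hilbert schemes and $y$-ification of Khovanov-Rozansky homology, Geom. Topol. 26 (2022).

\bibitem[GNR]{GNR} E. Gorsky, A. Negu\c{t}, J. Rasmussen, Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology, arXiv:1608.07308.

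\bibitem[Ha1]{Ha1} M. Haiman, $t,q$-Catalan numbers and the Hilbert scheme, Discrete Math. 193 (1998).

\bibitem[Ha2]{Ha2} M. Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, Invent. Math. 149 (2002).

\bibitem[HL]{HL} Q. Ho, P. Li, Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\CC^2$, preprint, 2023.

\bibitem[Ho1]{Ho1} M. Hogancamp, Categorified Young symmetrizers and stable homology of torus links, Geom. Topol. 22 (2018).

\bibitem[Ho2]{Ho2} M. Hogancamp, Khovanov-Rozansky homology and higher Catalan sequences, arXiv:1704.01562.

\bibitem[HM]{HM} M. Hogancamp, A. Mellit, Torus link homology, arXiv:1909.00418.

\bibitem[JK]{JK} G. James, A. Kerber, The representation theory of the symmetric group, Addison-Wesley, 1981.

\bibitem[Kh]{Kh} M. Khovanov, Triply-graded link homology and Hochschild homology of Soergel bimodules, Internat. J. Math. 18 (2007).

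\bibitem[LM]{LM} W. B. R. Lickorish, K. Millett, A polynomial invariant of oriented links, Topology 26 (1987).

\bibitem[OR]{OR} A. Oblomkov, L. Rozansky, Knot homology and sheaves on the Hilbert scheme of points on the plane, Selecta Math. 24 (2018).

\bibitem[Ra]{Ra} J. Rasmussen, Some differentials on Khovanov-Rozansky homology, Geom. Topol. 19 (2015).

\bibitem[Su]{Su} T. Su, A counterexample to the Oblomkov-Rasmussen-Shende conjecture, arXiv:2612.49281.

\end{thebibliography}

\end{document}
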